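\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\wt}{wt}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
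\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Duality and a conjecture of Torrelli]{Duality, logarithmic de Rham cohomology, and a conjecture of Torrelli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torrelli conjectured that a reduced hypersurface $f=0$ satisfies the logarithmic comparison theorem if and only if the annihilator of $1/f$ is generated by differential operators of order one. We show that the resultant of two binary quadratic forms, a locally quasi-homogeneous quartic in $\CC^6$, is a counterexample. We then show that the conjecture is false for free divisors as well, in every dimension $n\geq 6$. The same construction gives, for every $n\geq 5$, a strongly Euler-homogeneous free divisor for which the logarithmic comparison theorem fails; this answers a question raised by del Valle Rodr\'iguez. The proofs test a complex of $\D$-modules against injective hulls of residue fields, using a logarithmic form of the compatibility between Matlis duality and de Rham cohomology.
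\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $D$ be a reduced hypersurface in a complex manifold of dimension $n$, let $f$ be a local equation of $D$, and let $\D$ be the ring of differential operators. By Grothendieck's theorem \cite{Gro}, the complex $\Omega^\bullet(*D)$ of meromorphic forms with poles along $D$ computes the cohomology of the complement of $D$. It contains K.~Saito's complex $\Omega^\bullet(\log D)$ of logarithmic forms \cite{Saito}, whose terms are coherent. The \emph{logarithmic comparison theorem} (LCT) is said to hold for $D$ if the inclusion $\Omega^\bullet(\log D)\subseteq\Omega^\bullet(*D)$ is a quasi-isomorphism. For instance, it holds if $D$ is free and \emph{locally quasi-homogeneous}, that is, defined near each point by a weighted homogeneous polynomial with positive weights \cite{CNM}. We refer to \cite{survey} for a survey.

In 2004, Torrelli proposed an algebraic characterization of this property.

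\begin{conj}[{\cite[1.11]{Tor04}; see also \cite[\S 3.3]{Tor07}}]\label{torrelli}
The logarithmic comparison theorem holds near a point of $D$ if and only if the left ideal $\Ann_{\D}(1/f)$ is generated there by operators of order one.
\end{conj}

The conjecture is true for Koszul-free divisors \cite{Tor04}, more generally for free divisors of Spencer type \cite{CU}, and for weighted homogeneous isolated singularities \cite[\S 3.3]{Tor07}. For hyperplane arrangements both conditions always hold, by theorems of Walther \cite{Wal} and Bath \cite{Bath}. The ``only if'' part is known for all free divisors, by work of Calder\'on-Moreno and Narv\'aez-Macarro \cite{CN}. The results of Bath and Saito \cite{BS} include the ``only if'' part for locally quasi-homogeneous divisors, together with the ``if'' part when an associated complex of $\D$-modules is exact outside its top degree. Torrelli allowed in \cite{Tor07} that his condition might be merely necessary, but we know of no earlier example that separates the two conditions.

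Our first result is that the ``if'' part is false, even for locally quasi-homogeneous divisors.

\begin{bigthm}[Theorem \ref{resultant}]\label{thmA}
Let
\[
f=(p_0q_2-p_2q_0)^2-(p_0q_1-p_1q_0)(p_1q_2-p_2q_1)
\]
be the resultant of two binary quadratic forms. The divisor $V(f)\subseteq\CC^6$ is locally quasi-homogeneous, and $\Ann_{\D}(1/f)$ is generated by operators of order one at every point. The logarithmic comparison theorem fails at the origin.
\end{bigthm}

This divisor is not free, by \cite{CNM}. Since most of the evidence for Conjecture \ref{torrelli} comes from free divisors, one may still hope that the conjecture is true for them. A second condition has also been expected to govern LCT in the free case. Recall that $D$ is \emph{strongly Euler-homogeneous} if at each $p\in D$ there is a germ of vector field $\delta$ with $\delta(p)=0$ and $\delta(f)=f$. This condition is equivalent to LCT for plane curves \cite{CMNC} and for Koszul-free divisors \cite[Theorem 4.7]{Nar15}. Its necessity, conjectured in \cite{CMNC}, is not our subject. Concerning its sufficiency, del Valle Rodr\'iguez raises the following question and notes that no counterexample is known.

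\begin{question}[{\cite[\S 1]{dV}}]\label{converse}
Does every strongly Euler-homogeneous free divisor satisfy LCT?
\end{question}

One family of examples settles both Question \ref{converse} and the free case of Conjecture \ref{torrelli}.

\begin{bigthm}[Theorem \ref{freemain}]\label{thmB}
For every $n\geq 5$ there are an explicit polynomial $f$ in $n$ variables and a point $o\in V(f)$ with the following properties.
\begin{enumerate}[(a)]
\item Near $o$, the divisor $V(f)$ is free and strongly Euler-homogeneous.
\item The logarithmic comparison theorem fails at $o$.
\item If $n\geq 6$, then $\Ann_{\D}(1/f)$ is generated by operators of order one near $o$.
\end{enumerate}
\end{bigthm}

Our method comes from the paper \cite{SZ} of Switala and Zhang. They show that the residue pairing identifies the dual of the de Rham complex of a graded $\D$-module with the de Rham complex of its Matlis dual. They deduce that de Rham cohomology counts copies of the injective hull $E$ of the residue field. We apply these two ideas to a sequence of $\D$-modules $N^0(f),\ldots,N^n(f)$ that measure the failure of LCT. In Theorem \ref{thmA} these modules are sums of copies of $E$, which we count by de Rham cohomology. In Theorem \ref{thmB} a logarithmic residue pairing confines their supports to a linear subspace, along which we compute them. In both cases the point is that the annihilator of $1/f$ sees only $N^{n-1}(f)$, whereas the obstruction to LCT lies in $N^4(f)$.

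Section \ref{prelims} recalls background material and introduces the modules $N^i(f)$. Section \ref{duality} contains the duality statement and the resulting vanishing criterion. We prove Theorem \ref{thmA} in section \ref{quartic}, construct the free divisors in section \ref{construction}, and prove Theorem \ref{thmB} in section \ref{along}. In section \ref{syzygies} we observe that Conjecture \ref{torrelli} cannot be repaired by adding conditions on a fixed number of syzygies.

\section{Preliminaries}\label{prelims}

Throughout, $X$ is an affine Zariski open subset of $\CC^n$ with coordinate ring $R$, and $\D$ is the ring of algebraic differential operators on $X$. We fix a reduced nonzero $f\in R$ and put $D=V(f)$. For $p\in X$, we write $\fm_p$ for its maximal ideal, $\widehat R_p$ for the completion, and $\OO_p$ for the ring of holomorphic germs. The cohomology objects of a complex are denoted by $h^i$.

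\subsection{$\D$-modules supported on a subvariety}\label{kashiwara}

Our reference for this subsection is \cite{HTT}. Let $Z\subseteq X$ be a smooth subvariety whose ideal $I$ is generated by $c$ members of an (\'etale) coordinate system. Put $B_Z=\D/\D I$, which is a left $\D$-module and a right $\D_Z$-module.

We use Kashiwara's equivalence \cite[Theorem 1.6.1]{HTT} in the following form. If $N$ is a finitely generated right $\D$-module supported in $Z$, then
\[
\Tor_j^{\D}(N,B_Z)=\Tor^R_j(N,R/I)
\]
vanishes for $j\neq c$. Moreover, $N\mapsto\Tor_c^{\D}(N,B_Z)$ is an equivalence from such modules to finitely generated right $\D_Z$-modules, and it takes $\D/I\D$ to $\D_Z$. We also use the fact that a finitely generated $\D_Z$-module is projective over the coordinate ring of some dense affine open subset of $Z$ \cite[Lemma 3.3.2]{HTT}.

When $Z=\{p\}$, the module $B_Z$ is the injective hull $E_p=H^n_{\fm_p}(R)$ of $R/\fm_p$. In coordinates centered at $p$, taking the coefficient of $dx_1\wedge\cdots\wedge dx_n\otimes(x_1\cdots x_n)^{-1}$ defines the \emph{residue}
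\[
\res\colon\Omega^n\otimes E_p\to\CC .
\]
It vanishes on $d(\Omega^{n-1}\otimes E_p)$. The pairing $(h,e)\mapsto\res(he)$ identifies $\widehat R_p$ with the $\CC$-linear dual of $\Omega^n\otimes E_p$; see \cite[\S 2]{SZ}.

\subsection{Logarithmic forms}

The facts in this subsection are from \cite{Saito}. Let $\Der(-\log f)$ be the module of vector fields $\delta$ with $\delta(f)\in(f)$, and let
\[
\Omega^j(\log f)=\{\omega\in f^{-1}\Omega^j\mid df\wedge\omega\in\Omega^{j+1}\}.
\]
These modules form a subcomplex of $\Omega_f^\bullet=\Omega^\bullet[1/f]$, and their formation commutes with extension of scalars to $\OO_p$ or $\widehat R_p$. Both $\Omega^\bullet(\log f)$ and $f\Omega^\bullet(\log f)$ are stable under $d$ and under contraction $\iota_\delta$ with $\delta\in\Der(-\log f)$. Hence the Lie derivative $L_\delta=d\iota_\delta+\iota_\delta d$ acts as zero on their cohomology.

The divisor $D$ is \emph{free} if $\Der(-\log f)$ is locally free. In that case $\Omega^1(\log f)$ is its dual and $\Omega^j(\log f)=\bigwedge^j\Omega^1(\log f)$. By \emph{Saito's criterion}, $n$ logarithmic vector fields form a basis of $\Der(-\log f)$ if the determinant of their coefficients is a unit times $f$.

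\subsection{The modules $N^i(f)$}

Let $M$ be a left $\D$-module. The formula
\[
d(\omega\otimes m)=d\omega\otimes m+\sum_i dx_i\wedge\omega\otimes\partial_im
\]
makes $\Omega^\bullet(\log f)\otimes_RM$ and $\Omega^\bullet_f\otimes_RM$ into complexes. Taking $M=\D$, we obtain an exact sequence of complexes of right $\D$-modules
\begin{equation}\label{ses}
0\to K\to K_f\to Q\to 0,\qquad K=\Omega^\bullet(\log f)\otimes_R\D,\quad K_f=\Omega^\bullet_f\otimes_R\D .
\end{equation}
Complexes of this kind are used in \cite{BS}. For a free divisor, $K$ is the right-module form of the logarithmic Spencer complex of \cite{Cal,CN}.

\begin{definition}
We put $N^i(f)=h^i(Q)$.
\end{definition}

These right $\D$-modules depend only on $D$, are supported in $D$, and are compatible with restriction to affine open subsets. By the K\"unneth formula, if they all vanish for $D\subseteq X$, then they all vanish for any product $D\times X'\subseteq X\times X'$.

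\begin{lem}\label{annihilator}
Each $N^i(f)$ is finitely generated. We have $N^i(f)\cong h^{i+1}(K)$ for $i\leq n-2$, and there is an exact sequence
\[
0\to N^{n-1}(f)\to h^n(K)\to\Omega^n_f\to N^n(f)\to0 .
\]
If $N^{n-1}(f)=0$, then $\Ann(1/f)$ is generated by operators of order one, both in $\D$ and in the ring of holomorphic differential operators at any point of $X$.
\end{lem}

\begin{proof}
The complex $K_f$ is the standard resolution of $\Omega^n_f$ on $X\setminus D$ \cite[Lemma 1.5.27]{HTT}. The module $\Omega^n_f$ is holonomic, hence finitely generated over $\D$. The first assertions therefore follow from \eqref{ses}.

Put $\mu=dx_1\wedge\cdots\wedge dx_n/f$. Then $\Omega^n(\log f)=R\mu$, and $\Omega^{n-1}(\log f)$ consists of the forms $\iota_\delta\mu$ with $\delta$ logarithmic. We have
\[
d(\iota_\delta\mu\otimes1)=\mu\otimes\bigl(\delta+\operatorname{div}\delta-\delta(f)/f\bigr),
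\]
and the transpose of the operator on the right is $-(\delta+\delta(f)/f)$. Let $J$ be the left ideal generated by the operators $\delta+\delta(f)/f$. After transposition, $h^n(K)\to\Omega^n_f$ becomes the map $\D/J\to R_f$ that sends $1$ to $1/f$. So $N^{n-1}(f)=0$ means that $J=\Ann_{\D}(1/f)$. The holomorphic statement follows because $\OO_p$ is flat over $R$.
\end{proof}

\begin{lem}\label{counting}
Let $I\subseteq R$ be an ideal, and suppose that $N^i(f)\cong(\D/I\D)^{n_i}$ for every $i$. If $M$ is a left $\D$-module that is flat over $R$, then
\[
h^i\bigl((\Omega^\bullet_f/\Omega^\bullet(\log f))\otimes_RM\bigr)\cong(M/IM)^{n_i}.
\]
In particular, if some $n_i$ is nonzero, then LCT fails at every point of $V(I)$.
\end{lem}

\begin{proof}
For an $R$-module $P$ we have $\Tor_j^{\D}(P\otimes_R\D,M)=\Tor_j^R(P,M)$, which vanishes for $j>0$. The terms of $Q$ and its cohomology modules all have the form $P\otimes_R\D$. Since $Q$ is bounded, it follows that $h^i(Q\otimes_{\D}M)\cong h^i(Q)\otimes_{\D}M$, as claimed. For $M=\OO_p$, the complex in the statement is the stalk at $p$ of $\Omega^\bullet(*D)/\Omega^\bullet(\log D)$.
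\end{proof}

\section{Matlis duality for logarithmic complexes}\label{duality}

Throughout this section, $D$ is free. For $p\in D$ we put
\[
C_p^\bullet=\widehat R_p\otimes_Rf\Omega^\bullet(\log f)=\{\omega\in\widehat\Omega^\bullet_p\mid df\wedge\omega\in f\widehat\Omega_p^\bullet\},
\]
where $\widehat\Omega^\bullet_p$ is the formal de Rham complex. The next proposition adapts the pairing of \cite{SZ}. It can also be viewed as a formal counterpart of the duality theorem in \cite{CN}.

\begin{prop}\label{matlis}
For every $j$, the $\CC$-linear dual of $h^j(\Omega^\bullet(\log f)\otimes E_p)$ is isomorphic to $h^{n-j}(C_p^\bullet)$.
\end{prop}

\begin{proof}
Since $D$ is free, the wedge product $f\Omega^{n-j}(\log f)\times\Omega^j(\log f)\to\Omega^n$ is a perfect pairing. Therefore
\[
\langle\alpha,\beta\otimes e\rangle=\res(\alpha\wedge\beta\otimes e)
\]
identifies $C_p^{n-j}$ with the dual of $\Omega^j(\log f)\otimes E_p$. Let $\alpha\in C_p^{n-j-1}$ and $b\in\Omega^j(\log f)\otimes E_p$. Then $\alpha\wedge b$ defines an element of $\Omega^{n-1}\otimes E_p$, and
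\[
0=\res d(\alpha\wedge b)=\langle d\alpha,b\rangle\pm\langle\alpha,db\rangle .
\]
Thus the two complexes are dual up to the signs of their differentials.
\end{proof}

\begin{lem}\label{restriction}
Let $Z\subseteq D$ be as in subsection \ref{kashiwara}. Then
\[
Q\otimes^{\mathbf L}_{\D}B_Z\cong(\Omega^\bullet(\log f)\otimes B_Z)[1].
\]
If every $N^i(f)$ is supported in $Z$, then, as right $\D_Z$-modules,
\[
\Tor_c^{\D}(N^i(f),B_Z)\cong h^{i+1-c}(\Omega^\bullet(\log f)\otimes B_Z).
\]
\end{lem}

\begin{proof}
The terms of $K$ and $K_f$ are flat over $\D$. Since $f\in I$ acts locally nilpotently on $B_Z$, we have $K_f\otimes_{\D}B_Z=0$. The first assertion now follows from \eqref{ses}. The second follows from the first, because $\Tor_j^{\D}(N^i(f),B_Z)=0$ for $j\neq c$.
\end{proof}

Suppose that integer weights $\lambda_i\geq0$ are assigned to holomorphic coordinates $x_i$ centered at $p$, and also to the $dx_i$. The \emph{order} $\ord$ of a power series or a form is the least weight of a monomial occurring in it. It extends to a valuation on meromorphic functions. For a meromorphic vector field we put $\ord\delta=\min_i(\ord\delta(x_i)-\lambda_i)$.

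\begin{definition}\label{positive}
A point $p\in D$ is \emph{positive} if there are coordinates and weights as above, and a germ $\delta$ of holomorphic logarithmic vector field, such that
\[
\ord f>0\qquad\text{and}\qquad\ord\Bigl(\delta-\sum_i\lambda_ix_i\partial_i\Bigr)>0 .
\]
\end{definition}

For example, normal crossing points are positive. At a positive point, $\delta$ vanishes and $\delta(f)/f$ takes the value $\ord f\neq 0$. Hence $D$ is strongly Euler-homogeneous there. The next lemma is a variant of the known argument for weakly quasi-homogeneous divisors; see \cite[Remark 1.7.4]{Nar08} and \cite[Theorem 3.14]{survey}.

\begin{lem}\label{homotopy}
If $p$ is positive, then $C_p^\bullet$ is exact.
\end{lem}

\begin{proof}
We first show that every $\omega\in C_p^\bullet$ has positive order. Write $df\wedge\omega=f\eta$. Let $f_0$ be the initial form of $f$, and let $\omega_0,\eta_0$ be the components of weight zero. Then $df_0\wedge\omega_0=f_0\eta_0$. The forms $\omega_0$ and $\eta_0$ involve only variables of weight zero. Contracting with $\sum\lambda_ix_i\partial_i$ therefore gives $(\ord f)f_0\omega_0=0$, so $\omega_0=0$.

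Being a submodule of $\widehat\Omega_p^\bullet$, the complex $C_p^\bullet$ is $\fm_p$-adically closed, and so it is complete for the filtration by order. The operator $L_\delta$ acts on the $k$th graded piece as multiplication by $k$, and only $k>0$ occurs. Hence $L_\delta$ is an automorphism of $C_p^\bullet$. It also acts as zero on cohomology, so the cohomology vanishes.
\end{proof}

\begin{thm}\label{support}
Let $U\subseteq X$ be open in the classical topology, and suppose that every point of $U\cap D$ is positive. Then the support of every $N^i(f)$ is disjoint from $U$.
\end{thm}

\begin{proof}
By Lemma \ref{homotopy}, Proposition \ref{matlis}, and Lemma \ref{restriction}, the complex
\[
Q\otimes^{\mathbf L}_{\D}E_p=Q\otimes_R^{\mathbf L}R/\fm_p
\]
is exact for all $p\in U\cap D$.

Suppose that an irreducible component $Z$ of the union of the supports meets $U$, and let $c$ be its codimension. Every dense Zariski open subset of $Z$ still meets $U$. After shrinking $X$, we may therefore assume that $Z$ is as in subsection \ref{kashiwara} and contains all the supports. We may also assume that the modules $P^i=\Tor_c^R(N^i(f),R/I)$ are projective over $R/I$. At least one $P^i$ is nonzero.

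For $p\in Z\cap U$, the space $\Tor_j^R(N^i(f),R/\fm_p)$ is $P^i/\fm_pP^i$ if $j=c$ and zero otherwise. Thus
\[
h^{i-c}(Q\otimes_R^{\mathbf L}R/\fm_p)\cong P^i/\fm_pP^i .
\]
A nonzero projective module over a domain has nonzero fibers, so this is a contradiction.
\end{proof}

\section{The resultant of two quadratic forms}\label{quartic}

Away from the origin, the resultant is modeled on the Whitney umbrella, which we treat first.

\begin{lem}\label{umbrella}
If $g=x^2-y^2z\in\CC[x,y,z]$, then $N^i(g)=0$ for all $i$.
\end{lem}

\begin{proof}
Outside the origin, $V(g)$ has normal crossings. By Theorem \ref{support} and Kashiwara's equivalence, each $N^i(g)$ is a finite sum of copies of $\D/\fm_0\D$. By Lemma \ref{counting} with $M=R$, it suffices to show that $\Omega^\bullet(\log g)\to\Omega^\bullet_g$ is a quasi-isomorphism.

The complex $\Omega_g^\bullet$ computes the cohomology of $W=\CC^3\setminus V(g)$ \cite{Gro}. The open subset $y\neq0$ of $W$ is $\CC\times(\CC^*)^2$, with coordinates $x,y,g$. Its complement is $\CC^*\times\CC$, with coordinates $x,z$. In the Gysin sequence, the residue along $y=0$ sends $dy/y$ to $1$ and $(dy/y)\wedge(dg/g)$ to $2\,dx/x$, so it is surjective. Consequently $H^*(W,\CC)$ has basis $1,\ dg/g$.

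The logarithmic vector fields $x\partial_x+y\partial_y$ and $x\partial_x+2z\partial_z$ define a bigrading, and only bidegree $(0,0)$ contributes to the cohomology of $\Omega^\bullet(\log g)$. A logarithmic form of this bidegree is $\omega/g$, where $\omega$ is a linear combination of
\[
x^2,\quad y^2z,\quad x\,dx,\quad yz\,dy,\quad y^2dz,\quad y\,dy\wedge dz .
\]
After subtracting multiples of $g$ and $dg$, we may assume that $\omega$ involves neither $x$ nor $dx$. Then $g$ divides $2x\,dx\wedge\omega$, which forces $\omega=0$. So the logarithmic cohomology also has basis $1,\ dg/g$.
\end{proof}

\begin{thm}\label{resultant}
Let $f$ be the resultant of $p=p_0T^2+p_1T+p_2$ and $q=q_0T^2+q_1T+q_2$. Then $V(f)\subseteq\CC^6$ is locally quasi-homogeneous, and
\[
N^4(f)\cong\D/\fm_0\D,\qquad N^5(f)=N^6(f)=0 .
\]
The ideal $\Ann(1/f)$ is generated by operators of order one at every point, and LCT fails at the origin.
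\end{thm}

\begin{proof}
On the open set $p_0\neq0$ we may write
\[
p=p_0\bigl((T-c)^2-z\bigr),\qquad q=q_0\bigl((T-c)^2-z\bigr)+y(T-c)+x .
\]
The functions $p_0,q_0,c,x,y,z$ identify this set with $\CC^*\times\CC^5$, and $f=p_0^2(x^2-y^2z)$. The group $SL_2\times SL_2$ acts irreducibly on $\CC^6=\CC^2\otimes\operatorname{Sym}^2\CC^2$, preserves $f$, and moves any nonzero point into this open set. Since $f$ is homogeneous, it follows that $V(f)$ is locally quasi-homogeneous.

By Lemma \ref{umbrella}, every $N^i(f)$ is supported at the origin. Thus $N^i(f)\cong(\D/\fm_0\D)^{n_i}$, and by Lemma \ref{counting}
\begin{equation}\label{multiplicity}
n_i=\dim h^i\bigl(\Omega_f^\bullet/\Omega^\bullet(\log f)\bigr).
\end{equation}

We claim that $h^j(\Omega^\bullet(\log f))=0$ for $j\geq4$. Give all variables and their differentials degree one. Only forms of degree zero contribute, and these are $\omega/f$ with $\omega$ of degree four. There are none for $j\geq5$. For $j=4$ the form $\omega$ has constant coefficients. Then $df\wedge\omega$ has cubic coefficients and is divisible by $f$, so it vanishes. The values of $df$ span a nonzero subrepresentation of $(\CC^6)^*$, hence all of it. So $\omega$ is annihilated by wedge product with every covector, and $\omega=0$. This proves the claim.

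By the claim and \eqref{multiplicity}, for $i\geq4$ the number $n_i$ is the $i$th Betti number of $W=\CC^6\setminus V(f)$. To compute it, consider the nondegenerate bilinear form $\langle p,q\rangle=p_1q_1-2p_0q_2-2p_2q_0$ on $\CC^3$. We have
\[
4f=\langle p,q\rangle^2-\langle p,p\rangle\langle q,q\rangle .
\]
By Witt's theorem, taking the Gram matrix makes $W$ a principal $SO_3(\CC)$-bundle over the space $W'$ of invertible symmetric $2\times2$ matrices.

The space $W'$ is the complement of a quadric cone in $\CC^3$. It fibers over $\CC^*$ with fiber homotopy equivalent to $S^2$ and antipodal monodromy, so it has the rational cohomology of $S^1$. The group $SO_3(\CC)$ is connected and has the rational cohomology of $S^3$. The Leray spectral sequence degenerates for degree reasons, and the Poincar\'e polynomial of $W$ is $(1+t)(1+t^3)$. Hence $n_4=1$ and $n_5=n_6=0$. The remaining assertions follow from Lemmas \ref{annihilator} and \ref{counting}.
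\end{proof}

\section{A family of free divisors}\label{construction}

For the rest of the paper we fix $n\geq5$ and put $m=n-5$. Consider the following polynomial in the variables $X_1,X_2,Y_1,Y_2,z,t_1,\ldots,t_m$:
\begin{align*}
F={}&X_2Y_2(X_1-X_2)(X_1-zX_2)(Y_1-Y_2)(Y_1-zY_2)\\
&\cdot(X_2Y_1-X_1Y_2)(X_2Y_1-zX_1Y_2)\prod_{k=1}^m(X_1-t_kX_2).
\end{align*}
Let $\pi$ be the substitution
\begin{equation}\label{substitution}
X_1=w_1^2,\quad X_2=w_2^2+zw_1^2,\quad Y_1=z^2(w_3^2+w_1^2w_4^4),\quad Y_2=w_3^2+w_4^2+w_1^2w_4^4 .
\end{equation}
Our divisor $D$ is defined by
\begin{equation}\label{deff}
f=w_1\cdot\pi^*F\in\CC[w_1,\ldots,w_4,z,t_1,\ldots,t_m],
\end{equation}
near the point $o$ given by $w=0$, $z=2$, $t_k=4+k$. We put $I=(w_1,\ldots,w_4)$ and $Z=V(I)$.

Where $z\neq0$, the functions
\[
g_1=X_1,\qquad g_2=X_2-zX_1,\qquad g_4=Y_2-z^{-2}Y_1,\qquad g_3=z^{-2}Y_1-g_1g_4^2
\]
form a coordinate system together with $z$ and the $t_k$. In these coordinates $\pi$ is given by $g_j=w_j^2$. We put $H_j=V(g_j)$. No $H_j$ is a component of $V(F)$, so $f$ is reduced where $z\neq 0$.

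We write
\[
\fp=(X_1,X_2)=(g_1,g_2),\qquad\fq=(Y_1,Y_2)=(g_3,g_4),\qquad\fn=\fp+\fq .
\]
Bidegrees refer to the $X_i$ and the $Y_i$. We shrink Zariski neighborhoods of $o$ and $\pi(o)$ without further mention.

\subsection{Logarithmic vector fields}

Put $s=X_1/X_2$ and $r=Y_1/Y_2$. Define
\begin{align*}
\xi_1&=(s-1)\partial_s+(r-1)\partial_r+(z-1)\partial_z,&\varphi_1&=r-zs,\\
\xi_2&=r(s-1)\partial_s+r(r-1)\partial_r+z(z-1)\partial_z,&\varphi_2&=s-z,\\
\xi_3&=s(s-1)\partial_s+\bigl(s(r-z)+(z-1)r\bigr)\partial_r+z(z-1)\partial_z,&\varphi_3&=r-1,
\end{align*}
and let $A_i(s,r,z)=\varphi_i\xi_i(s)$. In the coordinates $s,r,X_2,Y_2,z,t_k$, define
\begin{gather*}
\theta=2(X_2\partial_{X_2}+Y_2\partial_{Y_2}),\qquad\sigma=2(X_2\partial_{X_2}-Y_2\partial_{Y_2}),\\
\nu_i=X_2Y_2\Bigl(\varphi_i\xi_i+\sum_kA_i(t_k,r,z)\partial_{t_k}\Bigr),\qquad\tau_k=(X_1-t_kX_2)\partial_{t_k}.
\end{gather*}
Thus $\theta$ and $\sigma$ multiply a polynomial of bidegree $(a,b)$ by $2(a+b)$ and $2(a-b)$, respectively. The factors $X_1-t_kX_2$ and the fields $\tau_k$ are modeled on the ``four lines'' example of \cite{Cal,CMNC}.

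\begin{lem}\label{basisF}
The $\nu_i$ are polynomial vector fields that raise bidegrees by $(1,1)$. Where $z(z-1)\neq0$, the fields $\sigma,\theta,\nu_1,\nu_2,\nu_3,\tau_1,\ldots,\tau_m$ form a basis of $L=\Der(-\log F)$.
\end{lem}

\begin{proof}
The coefficients of $\partial_s,\partial_r,\partial_z$ in $\varphi_i\xi_i$ have degrees at most $(2,1)$, $(1,2)$, $(1,1)$ in $(s,r)$. This gives the first assertion.

The $\nu_i$ annihilate $X_2$ and $Y_2$, and they are tangent to $s=t_k$ by construction. The remaining components of $V(F)$ are given by
\[
s-1,\quad s-z,\quad r-1,\quad r-z,\quad r-s,\quad r-zs .
\]
Each $\xi_i$ is tangent to the five of these other than $\varphi_i$:
\begin{itemize}
\item $\xi_1$ multiplies each of the five by $1$;
\item $\xi_2$ multiplies $s-1,\ r-1,\ r-s$ by $r$, and $r-z,\ r-zs$ by $r+z-1$;
\item $\xi_3$ multiplies $s-1$ by $s$, and $s-z,\ r-z,\ r-s,\ r-zs$ by $s+z-1$.
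\end{itemize}
So all the listed fields are logarithmic. Subtracting $r\xi_1$ from $\xi_2$ and $s\xi_1$ from $\xi_3$, we find
\[
\det(\xi_1,\xi_2,\xi_3)=(z-1)^2(s-1)(r-z)(r-s).
\]
Hence, in the original coordinates, the determinant of all $n$ fields is a nonzero constant times $(z-1)^2F$. Saito's criterion applies.
\end{proof}

We now replace $\theta,\nu_1,\nu_2,\nu_3$ by four perturbations of $\theta$, each tangent to three of the $H_j$. The linear algebra resembles that of the multiple addition theorem for arrangements \cite{ABCHT}. The nonlinear term in $g_3$ is what makes the matrix below invertible.

\begin{lem}\label{thetas}
Near $\pi(o)$ there are vector fields
\[
\theta_j=\theta+\sum_{i=1}^3c_{ji}\nu_i\qquad(1\leq j\leq4),
\]
with regular coefficients $c_{ji}$ independent of the $t_k$, such that $\theta_j(g_l)\in(g_l)$ for $l\neq j$. The fields $\sigma,\theta_1,\ldots,\theta_4,\tau_1,\ldots,\tau_m$ form a basis of $L$.
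\end{lem}

\begin{proof}
Put
\begin{align*}
h_1&=X_2^2Y_1,&h_2&=-z^{-1}(z-1)^2X_2^2(Y_1-Y_2),\\
h_3&=z^{-1}g_1g_4^2,&h_4&=-z^{-1}(z-1)^2(X_1-zX_2)Y_2^2 .
\end{align*}
Write $\nu(g)=(\nu_1g,\nu_2g,\nu_3g)$. Substituting $s=0$, $s=1/z$, $r=0$, and $r=z^2$ in turn, we obtain
\begin{align*}
\nu(g_1)&\equiv(-1,z,0)\,h_1\pmod{g_1},&
\nu(g_2)&\equiv(-1,z+1,1)\,h_2\pmod{g_2},\\
\nu(z^{-2}Y_1)&\equiv(1,0,1)\,h_3\pmod{Y_1},&
\nu(g_4)&\equiv(1,z,z+1)\,h_4\pmod{g_4}.
\end{align*}

To pass from $z^{-2}Y_1$ to $g_3=z^{-2}Y_1-zh_3$, consider the ideal
\[
\fa=(Y_1,X_1Y_2^2)=(Y_1,h_3)=(g_3,h_3).
\]
It is stable under the $\nu_i$, since $\nu_i(Y_1)\in\fa$, $\nu_i(X_1)\in(X_1,Y_1)$, and $\nu_i(Y_2)=0$. Comparing bidegrees gives $\nu(g_3)\equiv(1,0,1)h_3$ modulo $\fn\fa$. We also have $\theta(g_3)=2g_3-4zh_3$, while $\theta(g_l)=2g_l$ for $l\neq3$.

So there is a matrix $\Lambda$, independent of the $t_k$, such that $\gamma(g_l)\equiv\Lambda_{\gamma l}h_l\pmod{g_l}$ for $\gamma=\theta,\nu_1,\nu_2,\nu_3$, and
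\[
\Lambda\equiv\begin{pmatrix}0&0&-4z&0\\-1&-1&1&1\\z&z+1&0&z\\0&1&1&z+1\end{pmatrix}\pmod{\fn}.
\]
The four maximal minors of the last three rows of the displayed matrix are $z-z^2$, $z-z^2$, $z-1$, and $z-1$. Hence the corresponding minors of $\Lambda$, and $\det\Lambda$, are units near $\pi(o)$.

By Cramer's rule, for each $j$ there is a row vector $(1,c_{j1},c_{j2},c_{j3})$ whose product with $\Lambda$ vanishes outside position $j$. This defines $\theta_j$. The entry in position $j$ is nonzero at $\pi(o)$, because $\Lambda$ is invertible there. So the four row vectors form an invertible matrix, and the last assertion follows from Lemma \ref{basisF}.
\end{proof}

We use the same symbols for the lifts of these fields through $\pi$, which are rational vector fields. Put
\[
(a_1,a_2,a_3,a_4)=(w_1^2,w_2,w_3,w_4),\qquad\delta_j=a_j\theta_j,\qquad\vartheta=\sum_{j=1}^4w_j\partial_{w_j}.
\]
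Note that
\[
\sigma=w_1\partial_{w_1}+w_2\partial_{w_2}-w_3\partial_{w_3}-w_4\partial_{w_4},\qquad\sigma(f)=(2m+1)f .
\]

\begin{prop}\label{basisf}
Near $o$, the divisor $D$ is free, and $\sigma,\delta_1,\ldots,\delta_4,\tau_1,\ldots,\tau_m$ form a basis of $\Der(-\log f)$. If $w_1,w_2$ have weight $\lambda\geq0$, if $w_3,w_4$ have weight $\lambda'\geq0$, and if $z$ and the $t_k$ have weight zero, then
\begin{equation}\label{leading}
\ord(\theta_j-\vartheta)\geq2\lambda+2\lambda' .
\end{equation}
\end{prop}

\begin{proof}
We have $\delta_j(w_l)=a_j\theta_j(g_l)/(2w_l)$. By Lemma \ref{thetas}, this is regular for all $l$ and divisible by $w_1$ for $l=1$. So $\delta_j$ is logarithmic. The determinant of the listed fields is a unit times
\[
\frac{a_1a_2a_3a_4}{w_1w_2w_3w_4}\,\pi^*F=f,
\]
and Saito's criterion applies.

In the coordinates $g_l,z,t_k$ we have $\theta=\vartheta-4g_1g_4^2\partial_{g_3}$. Since the $\nu_i$ raise bidegrees by $(1,1)$, the field $\theta_j-\vartheta$ maps $g_1,g_2$ into $\fp^2\fq$, maps $g_3,g_4$ into $\fp\fq^2$, and maps $z$ and the $t_k$ into $\fp\fq$. This implies \eqref{leading}.
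\end{proof}

\subsection{The points outside $Z$}

\begin{prop}\label{outside}
Every point of $D\setminus Z$ that is sufficiently close to $o$ is positive.
\end{prop}

\begin{proof}
Let $q$ be such a point. Suppose first that $w_3(q)=w_4(q)=0$. Then $w_j(q)\neq0$ for some $j\in\{1,2\}$, so $\theta_j$ is regular and logarithmic near $q$. By \eqref{leading} with $(\lambda,\lambda')=(0,1)$, the field $(\theta_j-\sigma)/2$ satisfies Definition \ref{positive}. If $w_1(q)=w_2(q)=0$, we use $(\theta_j+\sigma)/2$ for a suitable $j\in\{3,4\}$, with $(\lambda,\lambda')=(1,0)$.

In the remaining case, $P=\pi(q)$ determines a point $(s,r)\in\PP^1\times\PP^1$. Consider the hypersurfaces through $P$ among the $H_j$ and the components of $V(F)$. We claim that there are local coordinates $u,v,y_1,\ldots,y_{n-2}$ at $P$ such that
\begin{enumerate}[(i)]
\item each of these hypersurfaces has an equation $\alpha(y)u+\beta(y)v=0$;
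\item each $H_j$ through $P$ is either $u=0$ or $v=0$.
\end{enumerate}
The claim implies the proposition. Indeed, coordinates at $q$ are obtained by replacing $u$ or $v$ with a square root whenever it defines some $H_j$. In these coordinates $2(u\partial_u+v\partial_v)$ is diagonal with nonnegative integer weights, and $f$ is a unit times a homogeneous function of positive weight.

Apart from $H_3$, the hypersurfaces in question are
\[
s\in\{0,1/z,1,z,\infty,t_1,\ldots,t_m\},\qquad r\in\{1,z,z^2,\infty\},\qquad r=s,\qquad r=zs .
\]
We call the first group \emph{vertical} and the second \emph{horizontal}. Near $o$, at most one member of each group contains $P$.

Suppose that $P\notin H_3$. If at most two hypersurfaces contain $P$, they are smooth and transversal, and the claim is clear. Otherwise, since $z$ is close to $2$ and $t_k$ is close to $4+k$, the point $(s,r)$ is one of
\[
(1,1),\quad(z,z),\quad(1/z,1),\quad(1,z),\quad(z,z^2),\quad(\infty,\infty).
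\]
At a finite point $(s_0(z),r_0(z))$ of this list, take $u=s-s_0(z)$ and $v=r-r_0(z)$. At $(\infty,\infty)$, take $u=1/s$ and $v=1/r$. In both cases include $z$ among the $y_i$.

Suppose that $P\in H_3$, so that $Y_1=z^2X_1g_4^2$ at $P$. Since the $X_i$ and $Y_i$ are small, $Y_2\neq0$ and $r$ is small. Thus no horizontal hypersurface contains $P$. If neither $r=s$ nor $r=zs$ holds at $P$, the claim follows because $H_3$ is transversal to the vertical hypersurfaces.

Otherwise $X_2\neq0$ and $X_2Y_1=\kappa X_1Y_2$ at $P$, with $\kappa\in\{1,z\}$. Then
\[
X_1Y_2\bigl(z^2X_2Y_2(1-r/z^2)^2-\kappa\bigr)=0 .
\]
The last factor is nonzero, so $X_1=Y_1=0$. The hypersurfaces through $P$ are therefore $H_1$, $H_3$, $r=s$, and $r=zs$. Take
\[
u=g_1,\qquad v=g_3,\qquad y_1=g_4,\qquad y_2=Y_2/X_2,
\]
together with $z$ and the $t_k$. These are local coordinates, because $X_2Y_2\neq0$ at $P$ and $Y_2=y_1+v+uy_1^2$. The last two hypersurfaces have equations $z^2(v+uy_1^2)-\kappa y_2u=0$ for $\kappa=1,z$. This proves the claim.
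\end{proof}

\section{The obstruction along $Z$}\label{along}

We keep the notation of section \ref{construction}. By Proposition \ref{outside} and Theorem \ref{support}, we may choose the affine neighborhood $X$ of $o$ so that every $N^i(f)$ is supported in $Z$. By Lemma \ref{restriction}, these modules are determined by the complex
\[
G^\bullet=\Omega^\bullet(\log f)\otimes B_Z .
\]
We have $B_Z=E\otimes_{\CC}\D_Z$, where $E=H^4_{(w)}(\CC[w])$ is spanned by inverse monomials, and $R$ acts through Taylor expansion in $w$. Let $e_0=(w_1w_2w_3w_4)^{-1}$ be the socle generator of $E$.

\begin{prop}\label{koszul}
We have $h^0(G^\bullet)\cong h^1(G^\bullet)\cong\D_Z$, and $h^j(G^\bullet)=0$ for $j\geq2$.
\end{prop}

\begin{proof}
In this proof, $\ord$ is the $I$-adic order. Put $d_j=\deg a_j$, so that $(d_1,\ldots,d_4)=(2,1,1,1)$. We assign degrees $|\sigma|=0$, $|\delta_j|=d_j$, and $|\tau_k|=2$ to the basis in Proposition \ref{basisf}.

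\emph{Step 1: the leading terms of the brackets.} Every element of $L$ maps functions into $\fn$, so the bracket on $L/\fn L$ is linear over functions. The brackets $[\nu_i,\nu_j]$ and $[\nu_i,\tau_k]$ have bidegrees $(2,2)$ and $(2,1)$, so they lie in $\fn L$ by Lemma \ref{basisF}. Since $[\theta,\nu_i]=4\nu_i$, $[\sigma,\nu_i]=0$, and $[\theta,\tau_k]=2\tau_k$, we obtain
\[
[\theta_i,\theta_j]\equiv4(\theta_j-\theta_i),\qquad[\sigma,\theta_j]\equiv0,\qquad[\theta_j,\tau_k]\equiv2\tau_k\pmod{\fn L}.
\]
Moreover, $[\theta_j,\tau_k]$ has only a $\partial_{t_k}$-component, so it is a multiple of $\tau_k$. By \eqref{leading}, the function $\theta_i(a_j)/a_j-d_j$ has positive order.

Expand the bracket of two basis elements $\alpha,\beta$ of $\Der(-\log f)$ in that basis, and discard all terms $h\gamma$ with $\ord h+|\gamma|>|\alpha|+|\beta|$. By the preceding paragraph, the result is
\begin{equation}\label{brackets}
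\begin{gathered}
{}[\delta_i,\delta_j]\sim(4+d_j)a_i\delta_j-(4+d_i)a_j\delta_i,\qquad[\delta_j,\tau_k]\sim2a_j\tau_k,\\
[\sigma,\delta_j]\sim\epsilon_jd_j\delta_j,\qquad[\sigma,\tau_k]=2\tau_k,\qquad[\tau_k,\tau_l]=0,
\end{gathered}
\end{equation}
where $(\epsilon_1,\ldots,\epsilon_4)=(1,1,-1,-1)$.

\emph{Step 2: the associated graded complex.} Let $\omega_0,\omega_1,\ldots,\omega_4,\rho_1,\ldots,\rho_m$ be the basis of $\Omega^1(\log f)$ dual to $\sigma,\delta_1,\ldots,\delta_4,\tau_1,\ldots,\tau_m$. Then $G^\bullet$ is spanned by elements
\[
x=\omega_0^{\,b}\wedge\omega_J\wedge\rho_T\otimes e\otimes P .
\]
Here $b\in\{0,1\}$, $J\subseteq\{1,\ldots,4\}$, $T\subseteq\{1,\ldots,m\}$, the element $e$ is an inverse monomial, and $P\in\D_Z$. Let $\deg e\leq-4$ and $\wt e$ be the eigenvalues of $\vartheta$ and $\sigma$ on $e$. Define
\[
\deg x=\deg e-\sum_{j\in J}d_j-2|T|,\qquad\wt x=\wt e-\sum_{j\in J}\epsilon_jd_j-2|T| .
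\]

Write $\gamma^*$ for the form dual to a basis element $\gamma$. The differential of $G^\bullet$ is determined by
\[
d(\omega\otimes y)=d\omega\otimes y+\sum_\gamma\gamma^*\wedge\omega\otimes\gamma y,\qquad d\gamma^*(\alpha,\beta)=-\gamma^*([\alpha,\beta]).
\]
On $B_Z$, the operators $\sigma$ and $\tau_k$ are homogeneous of degrees $0$ and $2$. By \eqref{leading}, the operator $\delta_j-a_j\vartheta$ raises degrees by more than $d_j$. Together with \eqref{brackets}, this shows that the elements of degree at least $l$ span a subcomplex $G^\bullet_{\geq l}$.

Put $\eta=\sum_{j=1}^4a_j\omega_j$. By \eqref{brackets}, the leading terms of the differentials of the basis forms are
\[
d\omega_0\sim0,\qquad d\omega_j\sim-\bigl((4+d_j)\eta+\epsilon_jd_j\omega_0\bigr)\wedge\omega_j,\qquad d\rho_k\sim-2(\eta+\omega_0)\wedge\rho_k .
\]
The differential of the associated graded complex is therefore
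\begin{equation}\label{graded}
\bar dx=(\deg x-4|J|)\,\eta\wedge x+(\wt x)\,\omega_0\wedge x+\sum_k\rho_k\wedge\tau_kx,
\end{equation}
where $\tau_k$ acts on the factor $e\otimes P$. It preserves both $\deg$ and $\wt$.

\emph{Step 3: the graded pieces of degree less than $-4$ are exact.} Formula \eqref{graded} gives
\[
(\iota_\sigma\bar d+\bar d\iota_\sigma)x=(\wt x)x,
\]
so the summands with $\wt\neq0$ are exact.

Fix a degree, and filter the summand of weight zero by $b+|T|$. This filtration is finite, and only the first term of \eqref{graded} survives on its quotients. The scalar $\deg x-4|J|$ is negative and depends only on $|J|$. Up to nonzero scalars in the differentials, each quotient is thus a sum of homogeneous components of the cohomological Koszul complex of $a_1,\ldots,a_4$ on $E$, tensored with $\D_Z$.

This Koszul complex is the Matlis dual of the Koszul resolution of $\CC[w]/(w_1^2,w_2,w_3,w_4)$. Its cohomology lies in $J=\emptyset$ and is spanned by $e_0$ and $w_1^{-1}e_0$. The corresponding elements $x$ have weights $-2|T|$ and $-1-2|T|$. Weight zero forces $T=\emptyset$ and $e=e_0$, hence $\deg x=-4$. So the graded pieces of all other degrees are exact.

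\emph{Step 4: conclusion.} The filtration is exhaustive, so Step 3 shows that $G^\bullet_{\geq-4}\to G^\bullet$ is a quasi-isomorphism. The complex $G^\bullet_{\geq-4}$ has two terms, $e_0\otimes\D_Z$ and $\omega_0\otimes e_0\otimes\D_Z$. Its differential is zero because $\wt e_0=0$.
\end{proof}

We can now prove Theorem \ref{thmB}.

\begin{thm}\label{freemain}
Let $n\geq5$, and let $f$ be given by \eqref{substitution} and \eqref{deff}. Near $o$ we have
\[
N^3(f)\cong N^4(f)\cong\D/I\D,\qquad N^i(f)=0\quad\text{for }i\neq3,4 .
\]
Moreover:
\begin{enumerate}[(a)]
\item $D$ is free and strongly Euler-homogeneous near $o$;
\item LCT fails at $o$;
\item if $n\geq6$, then $\Ann(1/f)$ is generated by operators of order one near $o$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{restriction} with $c=4$, Kashiwara's equivalence takes $N^i(f)$ to $h^{i-3}(G^\bullet)$. The first assertion thus follows from Proposition \ref{koszul}.

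Freeness is Proposition \ref{basisf}. At the points of $Z$, the field $\sigma$ vanishes and $\sigma(f)=(2m+1)f$. The other points of $D$ near $o$ are positive by Proposition \ref{outside}. This proves (a). Part (b) follows from Lemma \ref{counting}. If $n\geq6$, then $N^{n-1}(f)=0$, and (c) follows from Lemma \ref{annihilator}.
\end{proof}

\section{A remark on syzygies}\label{syzygies}

For a free divisor, LCT holds if and only if the complex $K$ of locally free $\D$-modules is a resolution of $\Omega^n_f$; see \cite{CN} and \cite[Corollary 1.7.2]{Nar08}. Torrelli's condition concerns only the first step of this resolution. One might try to save Conjecture \ref{torrelli} by requiring exactness for some fixed number of further steps. Our examples rule this out.

\begin{prop}
For every $l\geq1$ there is a germ of strongly Euler-homogeneous free divisor that does not satisfy LCT, but for which the sequence
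\[
K^{n-l}\to\cdots\to K^{n-1}\to K^n\to\Omega^n_f\to0
\]
is exact.
\end{prop}

\begin{proof}
Take $n=l+5$ in Theorem \ref{freemain}. By Lemma \ref{annihilator}, the map $h^n(K)\to\Omega_f^n$ is an isomorphism, and $h^j(K)\cong N^{j-1}(f)=0$ for $6\leq j\leq n-1$.
\end{proof}

\begin{remark}
We have not determined the least dimensions in which such examples occur. In particular, we do not know whether Conjecture \ref{torrelli} holds for $n\leq5$, or whether Question \ref{converse} has a positive answer for $n\leq4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABCHT} T.~Abe, M.~Barakat, M.~Cuntz, T.~Hoge, and H.~Terao, \emph{The freeness of ideal subarrangements of Weyl arrangements}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem{Bath} D.~Bath, \emph{Hyperplane arrangements satisfy (un)twisted logarithmic comparison theorems, applications to $\D_X$-modules}, Forum Math. Pi \textbf{12} (2024).

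\bibitem{BS} D.~Bath and M.~Saito, \emph{Twisted logarithmic complexes of positively weighted homogeneous divisors}, arXiv:2203.11716.

\bibitem{Cal} F.~J. Calder\'on-Moreno, \emph{Logarithmic differential operators and logarithmic de Rham complexes relative to a free divisor}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{32} (1999).

\bibitem{CMNC} F.~J. Calder\'on-Moreno, D.~Mond, L.~Narv\'aez-Macarro, and F.~J. Castro-Jim\'enez, \emph{Logarithmic cohomology of the complement of a plane curve}, Comment. Math. Helv. \textbf{77} (2002).

\bibitem{CN} F.~J. Calder\'on-Moreno and L.~Narv\'aez-Macarro, \emph{Dualit\'e et comparaison pour les complexes de de Rham logarithmiques par rapport aux diviseurs libres}, Ann. Inst. Fourier \textbf{55} (2005), 47--75.

\bibitem{survey} F.~J. Castro-Jim\'enez, D.~Mond, and L.~Narv\'aez-Macarro, \emph{Logarithmic comparison theorems}, arXiv:2303.05417.

\bibitem{CNM} F.~J. Castro-Jim\'enez, L.~Narv\'aez-Macarro, and D.~Mond, \emph{Cohomology of the complement of a free divisor}, Trans. Amer. Math. Soc. \textbf{348} (1996).

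\bibitem{CU} F.~J. Castro-Jim\'enez and J.~M. Ucha-Enr\'iquez, \emph{Testing the logarithmic comparison theorem for free divisors}, Experiment. Math. \textbf{13} (2004), 441--449.

\bibitem{dV} A.~del Valle Rodr\'iguez, \emph{On strong Euler-homogeneity and Saito-holonomicity for complex hypersurfaces. Applications to a conjecture on free divisors}, arXiv:2504.21829.

\bibitem{Gro} A.~Grothendieck, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES \textbf{29} (1966).

\bibitem{HTT} R.~Hotta, K.~Takeuchi, and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math. \textbf{236}, Birkh\"auser, 2008.

\bibitem{Nar08} L.~Narv\'aez-Macarro, \emph{Linearity conditions on the Jacobian ideal and logarithmic-meromorphic comparison for free divisors}, Contemp. Math. \textbf{474} (2008); arXiv:0804.2219.

\bibitem{Nar15} L.~Narv\'aez-Macarro, \emph{A duality approach to the symmetry of Bernstein--Sato polynomials of free divisors}, Adv. Math. \textbf{281} (2015).

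\bibitem{Saito} K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980).

\bibitem{SZ} N.~Switala and W.~Zhang, \emph{Duality and de Rham cohomology for graded $\D$-modules}, Adv. Math. \textbf{340} (2018).

\bibitem{Tor04} T.~Torrelli, \emph{On meromorphic functions defined by a differential system of order $1$}, Bull. Soc. Math. France \textbf{132} (2004).

\bibitem{Tor07} T.~Torrelli, \emph{Logarithmic comparison theorem and $\mathcal D$-modules: an overview}, in Singularity Theory, World Scientific, 2007; arXiv:math/0510430.

\bibitem{Wal} U.~Walther, \emph{The Jacobian module, the Milnor fiber, and the $D$-module generated by $f^s$}, Invent. Math. \textbf{207} (2017).

\end{thebibliography}

\end{document}
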